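\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Fractional parts of quadratic polynomials over the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be irrational and let $\beta$, $\gamma$ be real. We prove that, for each $\nu<3/16$, infinitely many primes $p$ lie in the solution set of
\[
\|\alpha p^2+\beta p+\gamma\|<p^{-\nu}.
\]
For rational $\beta$, any $\nu<1/5$ is admissible. The previous exponent in both cases was $37/210$, due to Baker.
\end{abstract}

\maketitle

\section{Introduction}

Write $f(x)=\alpha x^2+\beta x+\gamma$, where $\alpha$ is irrational. The problem of solving
\begin{equation}\label{main}
\|f(p)\|<p^{-\nu}
\end{equation}
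in primes goes back to Vinogradov \cite{vin}. We prove two results on it.

\begin{thm}\label{t1}
If $\nu<3/16=0.1875$, then \eqref{main} has infinitely many prime solutions.
\end{thm}

\begin{thm}\label{t2}
If $\beta$ is rational, and in particular if $\beta=0$, the same is true for every $\nu<1/5$.
\end{thm}

For $\beta=0$, Ghosh \cite{gh} reached $1/8-\e$, Baker and Harman \cite{bh} reached $3/20-\e$, and Harman \cite{h1} reached $2/13-\e$. Baker treated general $\beta$, first with $2/13-\e$ \cite{b1} and then with $37/210=0.1761\ldots$ \cite{b2}. We know of no later improvement, even for $\beta=0$.

Our framework is again the Harman sieve \cite{h2}. Suppose that we aim at the exponent $\rho$ with primes of size $N$. In \cite{b1}, Type I sums are bounded up to the level $N^{1-5\rho/2}$, and in \cite{b2} somewhat further for factorable coefficients. In Section 2 we reach $N^{1-2\rho}$, the limit of Weyl's inequality, for arbitrary coefficients. The gain comes from keeping the cancellation between different Fourier frequencies on the major arcs, where Burgess's theorem can be applied.

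Section 3 contains a short proof of the Type II range $[N^\rho,N^{1-4\rho}]$ of \cite{b2}, and extends this range to $[N^\rho,N^{1/2-\rho}]$ for rational $\beta$. Section 4 supplies the asymptotic formulae needed for the sieve. Theorems \ref{t2} and \ref{t1} are proved in Sections 5 and 6 respectively. Instead of iterating Buchstab's identity we write down a sieve weight and examine it on the integers with no divisor in the Type II range, a point of view taken from Ford and Maynard \cite{fm}. The use of divisor function sums alongside Type I and Type II sums is also familiar; see \cite{h2} and, for a recent instance, \cite{gmpp}. Only four integrals, each in one variable, are evaluated numerically.

One expects \eqref{main} to be soluble infinitely often for every $\nu<1$. The two Type II ranges above close up at $\rho=1/5$ and $\rho=1/4$, so these are the ceilings of the method. We reach neither ceiling, because the sieve gives out earlier.

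Our notation is as follows.

\smallskip
\noindent $\|\theta\|$ is the distance from $\theta$ to $\mathbb Z$, and $e(\theta)=e^{2\pi i\theta}$.

\noindent $p,p',p_1,\ldots$ are primes, and $\Omega(n)$ counts the prime factors of $n$.

\noindent $m\sim M$ means $M\le m<2M$.

\noindent $\rho$ is $3/16$ for Theorem \ref{t1} and $1/5$ for Theorem \ref{t2}.

\noindent $\e>0$ is sufficiently small, and $\eta=\e^2$.

\noindent $A\preceq B$ means $A\ll N^{C\eta}B$ with $C$ absolute. Implied constants may depend on $\e$ and $f$.
\smallskip

Let $a/q$ be a convergent to $\alpha$ with $q$ large. Define $N$ and $L$ by
\[
L=N^{\rho-\e},\qquad q^2=LN^2.
\]
Fix a smooth even function $W$, supported in $[-1,1]$, with $W(0)=1$ and $\widehat W\ge0$. Put
\[
\psi(x)=\sum_{\ell\ne0}W(\ell/L)e(\ell x),\qquad
w(n)=\begin{cases}\psi(f(n))&(N/2<n\le N),\\0&\text{otherwise.}\end{cases}
\]
By Poisson summation $0\le1+\psi(x)\ll L$, and $1+\psi(x)\ll N^{-1}$ when $\|x\|\ge N^\e/L=N^{-\rho+2\e}$. Both theorems therefore follow once we show that
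\begin{equation}\label{goal}
\sum_{N/2<p\le N}(1+w(p))\gg\frac N{\log N}.
\end{equation}

\section{Type I sums}

Let $E(m)$ be the maximum of $|\sum_{n\in I}w(mn)|$ over intervals $I$. Our main analytic result is the following.

\begin{thm}\label{t3}
We have
\[
\sum_{m\le N^{1-2\rho+\e}}E(m)\ll N^{1-2\eta}.
\]
\end{thm}

Three lemmas prepare for the proof.

\begin{lem}\label{l1}
Let $X\ge1$ and $Z>0$. Then
\begin{equation}\label{minsum}
\sum_{n\le X}\min(Z,\|\alpha n\|^{-1})\ll(X/q+1)(Z+q\log q).
\end{equation}
The number of $n\in[1,X]$ with $\|\alpha n\|\le X/q^2$ is $\preceq(X/q)^2$.
\end{lem}

\begin{proof}
The bound \eqref{minsum} is classical. If $X<q/2$, then $\|\alpha n\|>1/(2q)$ for $1\le n\le X$, so there is nothing to count. Otherwise take $Z=q^2/X$ in \eqref{minsum}.
\end{proof}

For integers $s\ge1$, $u_1$, $u_2$ with $\gcd(s,u_1,u_2)=1$, write
\[
g(\ell)=\frac1s\sum_{x=1}^s e\Bigl(\frac{\ell(u_2x^2+u_1x)}s\Bigr).
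\]

\begin{lem}\label{l2}
Let $P(x)=\theta_2x^2+\theta_1x+\theta_0$, let $L\le X\le N$, and let $I\subset[X/2,X]$ be an interval. Suppose that
\[
\sum_{\ell\le L}\Bigl|\sum_{n\in I}e(\ell P(n))\Bigr|\ge\frac{LX}Q,\qquad 0<Q\le X^{1/2-\eta}.
\]
Then there are $s$, $u_1$, $u_2$ as above with $s\preceq Q^2$ and $|s\theta_2-u_2|\preceq Q^2L^{-1}X^{-2}$ such that, writing $\xi(x)=P(x)-(u_2x^2+u_1x)/s$,
\[
\sum_{\ell\le L}\Bigl|\sum_{n\in I}e(\ell P(n))-g(\ell)\int_Ie(\ell\xi(x))\,dx\Bigr|\preceq Ls^{1/2}.
\]
\end{lem}

\begin{proof}
Combine the quadratic cases of Lemmas 5 and 7 of \cite{b1}. The first of these rests on \cite[Theorem 5.1]{b0}.
\end{proof}

Let $s^*$ be the product of the odd primes that divide $s$ to an odd power.

\begin{lem}\label{l3}
Let $V$ be smooth and supported in $[1/2,2]$, with $V^{(j)}\ll_j1$. For $s\le N$, $K\ge1$ and all real $y$,
\[
\sum_\ell V(\ell/K)g(\ell)e(\ell y)\preceq A(K):=K(ss^*)^{-1/2}+K^{1/2}s^{-5/16}.
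\]
\end{lem}

\begin{proof}
Let $t$ be odd and squarefree, and let $\chi=(\frac{\cdot}{t})$. We claim that for $K'>0$,
\begin{equation}\label{burg}
\sum_kV(k/K')\chi(k)e(ky)\ll K't^{-1/2}+K'^{1/2}t^{3/16+\eta}.
\end{equation}
This is trivial for $t=1$. For $t>1$ the character is primitive, and by Poisson summation the left side has modulus
\[
K't^{-1/2}\Bigl|\sum_b\chi(b)\widehat V\bigl(K'(b/t-y)\bigr)\Bigr|.
\]
By Burgess's theorem \cite{bu}, the sum of $\chi$ over any interval of length $x$ is $O(1+x^{1/2}t^{3/16+\eta})$. Partial summation bounds the sum over $b$ by $O(1+(t/K')^{1/2}t^{3/16+\eta})$, which gives \eqref{burg}.

Now fix $d=\gcd(\ell,s)$ and put $\ell=dk$, $s=dr$. Then $\gcd(k,r)=1$ and
\[
g(\ell)=r^{-1}\sum_{x=1}^re\bigl(k(u_2x^2+u_1x)/r\bigr).
\]
Since $\gcd(u_2,r)$ is prime to $ku_1$, this vanishes unless $\gcd(u_2,r)=1$, as we now assume. If $r$ is odd or $u_1$ is even, we complete the square. If $r$ is even and $u_1$ is odd, the factor of the sum belonging to the power of $2$ in $r$ is $0$ when $4\mid r$ and $2$ otherwise, and we complete the square in the remaining factor. In each case the evaluation of Gauss sums gives
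\[
g(dk)=r^{-1/2}c(k)\Bigl(\frac k{r^*}\Bigr)e(k\theta),
\]
where $\theta$ is independent of $k$, and $c(k)=O(1)$ has period $8$.

Expand $c$ in additive characters and remove the condition $\gcd(k,r)=1$ by M\"obius inversion. By \eqref{burg}, with $K'\le K/d$, the terms with the given $d$ contribute
\[
\preceq r^{-1/2}\bigl((K/d)(r^*)^{-1/2}+(K/d)^{1/2}r^{3/16}\bigr)\le A(K),
\]
because $dr^*\ge s^*$. It remains to sum over $d\mid s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $M\le N^{1-2\rho+\e}$ and put $Y=N/M$, so that $Y\ge L^2N^\e$. It suffices to bound the sum over $m\sim M$ by $O(N^{1-3\eta})$. We may discard every $m$ with $E(m)\le N^{-3\eta}Y$.

For each remaining $m$, apply Lemma \ref{l2} to an interval attaining $E(m)$, with $P(x)=f(mx)$, $X=N/m$ and $Q\asymp LN^{3\eta}$. We obtain $s=s(m)$, $u_1$, $u_2$. With $\lambda=\alpha m^2-u_2/s$, we have
\[
H(m):=s(1+L|\lambda|Y^2)\preceq L^2,
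\]
and
\[
E(m)\preceq L^2+\Bigl|\int_I\sum_{\ell\ge1}W(\ell/L)g(\ell)e(\ell\xi(x))\,dx\Bigr|,\qquad \xi''=2\lambda .
\]

A smooth dyadic partition divides the integrand into $O(\log N)$ functions $\Psi(\xi(x))$, where $\Psi(y)$ is a sum as in Lemma \ref{l3} with $K\le2L$. That lemma gives $\Psi\preceq A(K)$. Applied to $V(x)/x$, it shows that $\Psi$ has a primitive which is $\preceq A(K)/K$. When $\lambda\ne0$, we estimate trivially on the interval where $|\xi'|\le(|\lambda|/K)^{1/2}$ and integrate by parts elsewhere. Together with the trivial bound $YA(K)$, this yields
\[
\int_I\Psi(\xi(x))\,dx\preceq YA(K)(1+K|\lambda|Y^2)^{-1/2}.
\]
Both $K(1+K|\lambda|Y^2)^{-1/2}$ and $K^{1/2}(1+K|\lambda|Y^2)^{-5/16}$ increase with $K$. Hence
\begin{equation}\label{Em}
E(m)\preceq L^2+YL\,(s^*H(m))^{-1/2}+YL^{1/2}H(m)^{-5/16}.
\end{equation}

Consider the $m$ with $H(m)\sim H$, where $1\le H\preceq L^2$, and let $n_s$ be the number of them with $s(m)=s$. They satisfy $\|\alpha sm^2\|\le2HM^2/q^2$. We count them by differencing, as in \cite{bh}. Take $m_1$ counted by $n_s$, and take $m_2<m_1$ either counted by $n_s$ or equal to $0$. The integer $n=s(m_1^2-m_2^2)$ satisfies
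\[
1\le n\le8HM^2,\qquad\|\alpha n\|\le4HM^2/q^2,
\]
and it determines $s$, $m_1$, $m_2$ in $\preceq1$ ways. Lemma \ref{l1} now gives
\begin{equation}\label{ns}
\Bigl(\sum_{s<2H}n_s^2\Bigr)^{1/2}\preceq\frac{HM^2}q=\frac{HM}{L^{1/2}Y}.
\end{equation}

We sum \eqref{Em} over these $m$. The first term gives at most $ML^2$. Since $s/s^*$ is a square or twice a square, $\sum_{s<2H}1/s^*\ll H^{1/2}$. By Cauchy's inequality and \eqref{ns}, the second term gives
\[
\preceq YLH^{-1/2}\cdot H^{1/4}\cdot\frac{HM}{L^{1/2}Y}=ML^{1/2}H^{3/4}\preceq ML^2.
\]
If $H\ge L^{5/3}$, the third term trivially gives at most $NL^{-1/48}$. If $H<L^{5/3}$, it gives
\[
\preceq YL^{1/2}H^{-5/16}\cdot H^{1/2}\cdot\frac{HM}{L^{1/2}Y}=MH^{19/16}\le ML^2.
\]
Both $ML^2$ and $NL^{-1/48}$ are at most $N^{1-\e}$, and the theorem follows.
\end{proof}

\section{Type II sums}

Part (a) of the next theorem is essentially Theorem 3 of \cite{b2}.

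\begin{thm}\label{t4}
Let $|a_m|\le1$, $|b_n|\le1$ and $Y\gg N^\rho$. Suppose that either
\begin{enumerate}
\item[(a)] $Y\ll N^{1-4\rho}$, or
\item[(b)] $\beta$ is rational and $Y\ll N^{1/2-\rho}$.
\end{enumerate}
Then
\[
\sum_{m\le N/Y}\sum_{n\sim Y}a_mb_n\psi(f(mn))\preceq N^{1-\e/2}.
\]
\end{thm}

\begin{proof}
Put $M=N/Y$ and $K=4LY^2$. Then $KM^2=4q^2$ and $q\le KM$. It is enough to bound
\[
S=\sum_{\ell\le L}c_\ell\sum_{m\le M}\sum_{n\sim Y}a_mb_ne(\ell f(mn)),\qquad c_\ell\ll1.
\]

(a) Let $r(k)$ count the solutions of $\ell_1n_1^2-\ell_2n_2^2=k$ with $\ell_i\le L$ and $n_i\sim Y$. By \cite[Lemma 4]{b2},
\[
r(0)\preceq LY,\qquad\sum_kr(k)^2\preceq L^3Y^2.
\]
Let $\Theta(k)=\max_\phi|\sum_{m\le M}e(\alpha km^2+\phi m)|$. Weyl differencing, the divisor bound and \eqref{minsum} give
\[
\sum_{0<|k|\le K}\Theta(k)^2\preceq KM+\sum_{n\le2KM}\min(M,\|\alpha n\|^{-1})\preceq KM.
\]
Applying Cauchy's inequality first in $m$ and then in $k$, we find that
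\begin{align*}
|S|^2\ll M\sum_{|k|\le K}r(k)\Theta(k)&\preceq M^2LY+M(L^3Y^2KM)^{1/2}\\
&\ll N^2\bigl(L/Y+L^2M^{-1/2}\bigr)\ll N^{2-\e}.
\end{align*}

(b) After dividing $m$ and $n$ into residue classes, we may assume that $\beta mn$ is constant modulo $1$. We then treat $k=\ell n^2\le K$ as a single variable. Its coefficients have square sum $\preceq LY$, so Cauchy's inequality and \eqref{minsum} give
\begin{align*}
|S|^2&\preceq LY\sum_{k\le K}\Bigl|\sum_{m\le M}a_me(\alpha km^2)\Bigr|^2
\preceq LY\Bigl(KM+\sum_{n\le M^2}\min(K,\|\alpha n\|^{-1})\Bigr)\\
&\preceq LY(KM+M^2)\ll N^2\bigl(L^2Y^2/N+L/Y\bigr)\ll N^{2-\e}.\qedhere
\end{align*}
\end{proof}

In applications $m$ and $n$ are products of several variables, and finitely many conditions $F_1\le F_2$ are present, with $F_1$ depending on the variables in $m$ and $F_2$ on those in $n$. Each such condition, strict or not, costs a factor $O(\log N)$; compare \cite[Section 3.2]{h2}. To see this, replace the values of $F_1$ and $F_2$ by their ranks in the combined list of values, and detect the inequality between these integers by a Fourier integral.

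\section{Asymptotic formulae via the Harman sieve}

Take $(\kappa,U)=(3,16)$ for Theorem \ref{t1} and $(\kappa,U)=(2,10)$ for Theorem \ref{t2}. Let $z=N^{1/U}$, so that $N^\rho=z^\kappa$. In both cases Theorem \ref{t3} covers $m\ll z^{U-2\kappa}$, and Theorem \ref{t4} covers $z^\kappa\ll Y\ll z^{\kappa+1}$. Moreover
\begin{equation}\label{par}
U-3\kappa=U/2-1,\qquad5\kappa\le U\le4\kappa+4.
\end{equation}

An integer is \emph{rough} if it has no prime factor below $z$. Let $\mc N$ be the set of squarefree rough integers in $(N/2,N]$. For a divisor $d$ of $n\in\mc N$, define its \emph{size} by
\[
[d]=U\log d/\log n.
\]
Thus $[n]=U$, every prime factor has size at least $1$, and no divisor has size exactly $U/2$. We call a function $G$ on $\mc N$ \emph{regular} if $\sum_{n\in\mc N}G(n)w(n)\ll N^{1-\eta}$.

\begin{lem}\label{l4}
Let $G(n)$ count the factorizations of $n$ of one of the shapes below, subject to a fixed finite system of linear inequalities in the sizes of the factors. Here $0\le i\le j$ are fixed, and $r$, $r_1$, $r_2$ denote integers.
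\begin{enumerate}
\item[(i)] $n=p_1\cdots p_j$, with $\kappa\le[p_1\cdots p_i]\le\kappa+1$.
\item[(ii)] $n=p_1\cdots p_jr$, with $[p_1\cdots p_i]\le\kappa+1$ and $[p_{i+1}\cdots p_j]\le U/2-1$.
\item[(iii)] $n=dr_1r_2$, where $d$ is $1$ or a prime with $[d]<\kappa$.
\end{enumerate}
Then $G$ is regular.
\end{lem}

\begin{proof}
We may sum over all rough $n\in(N/2,N]$, squarefree or not. Indeed $G$ is bounded, $|w|\le w+2$, and $|w|\ll L$. Using Theorem \ref{t3} for $p\le z^{U/2-\kappa}$ and a trivial bound for larger $p$, we get
\[
\sum_{p\ge z}\sum_{p^2\mid n}|w(n)|\ll N^{1-2\eta}+N/z+LNz^{\kappa-U/2}\ll N^{1-2\eta}.
\]
The inequalities are linear in the logarithms of the factors. In a Type II sum they can therefore be removed as explained above, while in a Type I sum they confine the free variable to an interval. In particular, (i) follows from Theorem \ref{t4}.

For (ii), put $d=p_1\cdots p_i$ and $d'=p_{i+1}\cdots p_j$. The terms with $d\ge z^\kappa$ form Type II sums. In the others, detect the roughness of $r$ by summing $\mu(v)$ over the factorizations $r=vk$ with $v\mid\prod_{p<z}p$.

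If $dv\ge z^\kappa$, there is a unique way to write $v=v'pv''$ so that the primes of $v'$ exceed $p$, those of $v''$ are less than $p$, and $dv'<z^\kappa\le dv'p$. Since $dv'p<z^{\kappa+1}$, these terms form Type II sums, with one further condition to be removed. If $dv<z^\kappa$, then $dd'v\le z^{U-2\kappa}$ by \eqref{par}, and we have a Type I sum in $k$.

For (iii), use the same device on $r_1=v_1k_1$, and then on $r_2=v_2k_2$ with $dv_1$ in place of $d$. Apart from Type II sums, we are left with the terms in which $dv_1v_2<z^\kappa$. In these, $\max(k_1,k_2)\gg z^{(U-\kappa)/2}\ge z^{2\kappa}$, and Theorem \ref{t3} applies with the larger of $k_1$, $k_2$ as the free variable.
\end{proof}

From now on write $n\in\mc N$ as $p_1\cdots p_k$ with $p_1<\dots<p_k$, and put $x_i=[p_i]$. Call $n$ \emph{exceptional} if $k\ge2$ and no subsum of the $x_i$ lies in $[\kappa,\kappa+1]$. A prime factor is \emph{small} if its size is less than $\kappa$, and \emph{large} if its size exceeds $\kappa+1$.

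\begin{lem}\label{l5}
Let $G$ be regular. Suppose that for each $k$ it is a function of $(x_1,\dots,x_k)$ that is constant on the pieces of a fixed finite partition into polytopes. Suppose also that $G=1$ on primes and that $R:=-G\ge0$ on exceptional integers. Put
\[
J=\sum_{k\ge2}J_k,\qquad J_k=\int R\,\frac{U\,dx_1\cdots dx_{k-1}}{x_1\cdots x_k},
\]
where the integral is over the exceptional vectors with $1\le x_1<\dots<x_k$ and $\sum x_i=U$. If $J<1$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
Let $G'$ agree with $G$ on primes and on exceptional integers, and vanish elsewhere. By Lemma \ref{l4}(i), $G-G'$ is regular, and hence so is $G'$. Since $1+w\ge0$, the prime number theorem gives
\begin{align*}
\sum_{N/2<p\le N}(1+w(p))&\ge\sum_{n\in\mc N}G'(n)(1+w(n))\\
&=(1-J+o(1))\frac N{2\log N}.\qedhere
\end{align*}
\end{proof}

Both of our weights are modifications of
\[
G_0(n)=\sum_{d\mid n,\ [d]<U/2}\mu(d).
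\]
This function is regular. To see it, write $\mu(d)=-1+2\cdot1_{\Omega(d)\text{ even}}$. The constant term is covered by Lemma \ref{l4}(iii), and $d=1$ by Lemma \ref{l4}(ii). If $d$ is composite with least prime $p$, then $[p]<U/4\le\kappa+1$ and $[d/p]<U/2-1$, so Lemma \ref{l4}(ii) applies again.

We have $G_0=1$ on primes. For composite $n$, we have $G_0=0$ if $k$ is even or if $x_k>U/2$. If $k=3$ and $x_3<U/2$, then $G_0=-2$.

A \emph{splitting at $p$} is a factorization
\[
n=pDD'\quad\text{with $p$ small and }[D]<[D']<U/2.
\]
We call $D$ and $D'$ its \emph{parts}. Note that $U/2-[p]<[D]<(U-[p])/2$. Pairing $d$ with $pd$ in the definition of $G_0$ shows that, for each small $p\mid n$,
\begin{equation}\label{split}
G_0(n)=\sum_{\text{splittings at }p}\bigl(\mu(D)+\mu(D')\bigr).
\end{equation}

We shall often bound a product of coordinates from below on a polytope. Such a product is log-concave, so it is enough to inspect the vertices.

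\section{The sieve decomposition for rational $\beta$}

Here $(\kappa,U)=(2,10)$. Let $T(n)$ count the triples of small prime factors of $n$ whose sizes add up to more than $5$, and take
\[
G=G_0-2T.
\]
This is regular by Lemma \ref{l4}(ii), with $i=1$ and $j=3$.

Let $n$ be exceptional. Any two of the $x_i$ have sum greater than $3$, so $k\le6$. We have $G_0\le0$ unless $k=5$, and in that case $n$ has four small prime factors and one large one. Apply \eqref{split} at $p_1$.
\begin{itemize}
\item A splitting into two pairs of primes adds $2$ to $G_0$. One of its parts consists of small primes, and with $p_1$ these form a triple counted by $T$.
\item Any other splitting has $p_5$ as a part. There is at most one such splitting, and it adds $-2$.
\end{itemize}
Hence $-2\le G_0\le2T$, and $R\ge0$ in all cases.

The contribution of $-G_0$ to $J_3$ comes from three large primes, or from one small prime and two large ones. It equals
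\[
2\int_2^{7/3}\frac{\log(v-1)}v\,dv+\int_1^2\frac{20}{x(10-x)}\log\frac5{5-x}\,dx<0.046+0.563.
\]
For $k=5$, the vector $(x_1,\dots,x_4)$ lies in a simplex of volume $\int_{3/2}^2\frac12(2y-3)(2-y)^2dy=1/192$, on which $x_1x_2x_3x_4\ge81/16$. Since $x_5>3$, the contribution of $-G_0$ to $J_5$ is at most
\[
2\cdot\frac{10}3\cdot\frac{16}{81}\cdot\frac1{192}<0.007.
\]
The sizes of a triple counted by $T$ lie in a simplex of volume $1/36$, on which their product is at least $4$. The cofactor is rough, and Buchstab's function is at most $1$. So $2T$ contributes at most $2\cdot10/(36\cdot4)<0.139$ to $J$.

Altogether $J<0.76$, and Theorem \ref{t2} follows from Lemma \ref{l5}.

\section{The sieve decomposition in the general case}

Now $(\kappa,U)=(3,16)$. Two kinds of splitting are singled out.
\begin{itemize}
\item A splitting is \emph{balanced} if $[D]>5+[p]$. This forces $[p]<2$.
\item A splitting is \emph{marked} if it is not balanced and $D$ is a product of two primes, both greater than $p$.
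\end{itemize}
An unbalanced splitting satisfies
\begin{equation}\label{unb}
[p]>3/2,\qquad[D]\le h([p])\le7,\qquad\text{where }h(x)=\min(5+x,\,8-x/2).
\end{equation}
Let $c$ be the indicator function of the composite numbers, and define
\[
G=G_0+2\sum_{\text{balanced}}\bigl(1-c(D)-c(D')\bigr)-2\sum_{\text{marked}}1.
\]
The sums run over the splittings at all small primes of $n$. The first sum cancels $G_0$ on many products of three primes, by a symmetric form of the reversal of roles in \cite{h2}. The second sum restores the sign condition.

\begin{lem}\label{l6}
The function $G$ is regular. If $n$ is exceptional and $p_1$ is small, then $R(n)$ is the sum of the following nonnegative contributions.
\begin{enumerate}
\item[(i)] A balanced splitting at $p_1$ contributes $2$ for each part with an odd number, at least three, of prime factors.
\item[(ii)] An unbalanced splitting at $p_1$ contributes $1-\mu(D')$. For such a splitting $\Omega(D)\le3$.
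\item[(iii)] A splitting at $p\ne p_1$ contributes $2$ if both parts are composite and it is balanced or marked. Otherwise it contributes $0$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of balanced splittings is regular by Lemma \ref{l4}(iii). The number of marked splittings is regular by Lemma \ref{l4}(ii) and \eqref{unb}.

Let $F$ be a composite part of a balanced splitting, and let $p'$ be its least prime. Then $[F]<\min(8,11-2[p])$ and $[p']<4$. If $[pp']\le4$, apply Lemma \ref{l4}(ii) with the two products $pp'$ and $F/p'$, noting that $[F/p']<7$. If $[pp']>4$, apply it with $p'$ and $pF/p'$, noting that
\[
[pF/p']<[F]+2[p]-4<7.
\]
Thus $G$ is regular.

Now use \eqref{split} at $p_1$. A part $F$ of a balanced splitting at $p_1$ contributes $2c(F)-1-\mu(F)$ to $R$, which gives (i). If there is an unbalanced splitting at $p_1$, then $x_1>3/2$. So $x_1+x_2>4$, and $x_i>2$ for $i\ge2$. By \eqref{unb}, $\Omega(D)\le3$. The splitting is marked exactly when $\Omega(D)=2$, so it contributes $1-\mu(D')$.

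For (iii), observe that the part containing $p_1$ has size greater than $5$ and is therefore composite.
\end{proof}

If an exceptional $n$ has no small prime, then $k\le3$ and $R=-G_0\ge0$. So Lemma \ref{l5} is applicable, and it remains to bound $J$. Clearly $J_2=0$.

\subsection*{Three or four prime factors}
For $k=3$ we have $R=2$ if all the primes are large or if there is an unbalanced splitting, and $R=0$ otherwise. Hence
\begin{align}
J_3&=2\int_2^3\frac{\log(v-1)}v\,dv+\int_{3/2}^3\frac{32}{x(16-x)}\log\frac{8h(x)}{(8-x)(16-x-h(x))}\,dx\notag\\
&<0.295+0.444=0.739.\label{J3}
\end{align}

For $k=4$, only a marked splitting at $p_1$ with $D=p_2p_3$ and $D'=p_4$ can contribute. So $R\le2$, and $R\neq0$ requires
\[
x_2>\max(x_1,4-x_1),\qquad8-x_1<x_2+x_3\le h(x_1).
\]
Suppose that $x_3>4$. For fixed $x_1$, the pair $(x_2,x_3)$ lies in a right isosceles triangle. Its legs have length $2x_1-3$ if $3/2<x_1\le2$, and $4-3x_1/2$ if $2\le x_1<8/3$. The volume is $1/12+1/9=7/36$, and the least value of $x_1x_2x_3x_4$ is $120$, at $(3/2,5/2,4,8)$. If instead $x_3<3$, the volume is at most $1/36$, and the least product is $144$, at $(2,3,3,8)$. Thus
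\begin{equation}\label{J4}
J_4\le32\Bigl(\frac7{36\cdot120}+\frac1{36\cdot144}\Bigr)<0.059.
\end{equation}

\subsection*{Classification for five or more prime factors}
Call a small prime, or its size, \emph{tiny} if the size is less than $2$, and \emph{medium} otherwise. For exceptional $n$ the following hold.
\begin{itemize}
\item Two tiny sizes have sum less than $3$. Any other two sizes, and any three sizes, have sum greater than $4$.
\item A part of a splitting contains at most one large prime. If it contains a large prime and two others, those two are tiny.
\end{itemize}
In particular, $R=0$ when $k\ge5$ and there are three large primes. We also have $R=0$ when $x_k>8$.

Say that the vector of small sizes is of class $A_j$ if it has $j$ entries, at most one of them tiny. Say that it is of class $B_{t,m}$ if it has $t\ge2$ tiny and $m$ medium entries. Let $\sigma$ denote the measure $\prod dx_i/x_i$ on these vectors.

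\begin{lem}\label{l7}
Let $b=\log(6/5)$. For $j\ge2$, $m\ge0$ and $t\ge4$,
\begin{align*}
\sigma(A_j)&\le\frac{(\log3)(\log\frac32)^{j-1}}{j!},&
\sigma(B_{2,m})&\le\frac{(\log2)\,b^m}{2\,(m+2)!},\\
\sigma(B_{3,m})&\le\frac{(m+1)\,b^m}{24\,(m+3)!},&
\sigma(B_{t,m})&\le\frac{b^m}{384\cdot8^{t-4}\,t!\,m!}.
\end{align*}
\end{lem}

\begin{proof}
In $A_j$, put $v=\log(3/x_2)\in[0,\log\frac32]$. The integral over $x_1\in(4-x_2,x_2)$ is $-\log(\frac43e^v-1)$. By convexity this is at most $(\log3)(1-v/\log\frac32)$. The variables $x_3,\dots,x_j$ give $v^{j-2}/(j-2)!$, and we integrate over $v$.

In $B_{t,m}$, put $y=2(x_1-1)\in[0,1]$. Each medium size lies in $(4-x_1,3)$. By convexity, the medium variables contribute at most $(by)^m/m!$.

If $t=2$, the integral over $x_2$ is $\log((3-x_1)/x_1)\le(1-y)\log2$, and the bound follows.

If $t\ge3$, the tiny sizes lie in the simplex
\[
x_1<\dots<x_t,\qquad x_1+x_2+x_3>4,\qquad x_{t-1}+x_t<3.
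\]
For $t=3$ its vertices are $(1,1,2)$, $(1,\frac32,\frac32)$, $(\frac43,\frac43,\frac43)$ and $(\frac32,\frac32,\frac32)$. Its volume is $1/72$, and $x_1x_2x_3\ge2$ on it. Also $y$ is at most the sum of the last two barycentric coordinates, so the mean of $y^m$ is at most $6/((m+2)(m+3))$. This gives the third bound.

For $t\ge4$, use the coordinates $y_0=x_1+x_2+x_3-4$ and $y_i=x_{i+1}-x_i$, for which the Jacobian is $3$. The simplex becomes
\[
y_i>0,\qquad2y_0+2y_1+4y_2+6(y_3+\dots+y_{t-2})+3y_{t-1}<1,
\]
so its original volume is $1/(144\cdot6^{t-4}t!)$. On it $x_1\cdots x_t\ge2(4/3)^{t-3}$, which gives the last bound.
\end{proof}

To pass from $\sigma$ to $J_k$ we need a factor accounting for the other coordinates.
\begin{itemize}
\item With one large prime, the factor is $16/x_k<4$.
\item With two large primes and small sizes adding up to $16-S$, it is $(16/S)\log(S/4-1)$. This increases on $8\le S\le12$ and is less than $1$ there.
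\item With no large prime, we may omit $x_k$ from the vector and use $16/x_k\le k$.
\end{itemize}

\subsection*{Five prime factors}
At $p_1$, only a splitting with a prime part contributes, and it contributes $2$. That prime has size greater than $8-x_1$. There is at most one prime of this size, and its presence rules out every splitting with two composite parts. When there are two large primes, such a splitting also requires $p_2$ and $p_3$ to be tiny.

In $B_{3,1}$ and $B_{4,0}$ we have $x_5>8$. Five classes remain.

\smallskip
\noindent$A_3$. Only the marked splitting at $p_2$ with $D=p_3p_4$ can contribute, so $R\le2$. With $y=x_2$, the volume is at most
\[
\int_2^{8/3}\tfrac12(2y-4)(4-3y/2)^2\,dy=\tfrac1{27}.
\]
Since $x_1x_2x_3\ge8$ and $x_4x_5\ge16$, the contribution to $J_5$ is at most $32/(27\cdot128)<0.0093$.

\smallskip
\noindent$A_4$. In a marked splitting at $p\ne p_1$ we cannot have $p_5\mid D$, as then $[D]>6>[D']$. So $p=p_2$ and $D=p_3p_4$, and $R\le2$. The contribution is at most $2\cdot4\,\sigma(A_4)<0.0245$.

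\smallskip
\noindent$B_{2,1}$. Only the splittings at $p_2$ can contribute, and there are at most two, so $R\le4$. Here $S<11$, and the contribution is at most $4\cdot0.82\,\sigma(B_{2,1})<0.0346$.

\smallskip
\noindent$B_{2,2}$. Here $x_5>7\ge8-x_1$, so $R\le2$. The contribution is at most $2\cdot\frac{16}7\,\sigma(B_{2,2})<0.0022$.

\smallskip
\noindent$B_{3,0}$. Fix $x_1$, $x_2$, $x_3$. In a contributing splitting at $p_2$ or $p_3$, the size of the large prime paired with $p_1$ lies in an interval of length $x_2$ or $x_3$ respectively. A contributing splitting at $p_1$ requires $4<x_4<8-x_2-x_3$. The three lengths add up to $4$. Also $x_4x_5\ge30$, because $x_4>4$ and $x_4+x_5>23/2$. The contribution is at most $2\cdot4\cdot\frac{16}{30}\,\sigma(B_{3,0})<0.0297$.

\smallskip
Adding these, we obtain
\begin{equation}\label{J5}
J_5<0.101.
\end{equation}

\subsection*{Six prime factors}
By Lemma \ref{l6}, $R$ is at most twice the number of splittings, with parts of two and three primes, that are at $p_1$, or at a tiny prime, or marked.

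The classes $A_4$ and $B_{2,2}$ do not occur, as their small sizes add up to more than $8$. In $B_{5,0}$ we have $x_6>8$. If all six primes are small, the class is $A_6$. The cases are as follows.

\smallskip
\noindent$B_{3,1}$. The prime $p$ must be tiny, and the other two tiny primes go with one of the large primes. So $R\le12$. Since $S<28/3$, the contribution is at most $12\cdot0.5\,\sigma(B_{3,1})<0.0039$.

\smallskip
\noindent$B_{4,0}$. There are at most six splittings at each small prime, so $R\le48$. Since $S<32/3$, the contribution is at most $48\cdot0.77\,\sigma(B_{4,0})<0.0041$.

\smallskip
\noindent$A_5$. The large prime must lie in the part with two primes. This allows four splittings at $p_1$ and $\binom42$ marked splittings elsewhere, so $R\le20$. The contribution is at most $20\cdot4\,\sigma(A_5)<0.0199$.

\smallskip
\noindent$B_{2,3}$, $B_{3,2}$, $B_{4,1}$. There are at most $4+\binom{t-1}2$ splittings at each tiny prime, and at most $\binom{m+1}3$ marked splittings at medium primes. So $R\le56$, and the total contribution is at most
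\[
56\cdot4\,\bigl(\sigma(B_{2,3})+\sigma(B_{3,2})+\sigma(B_{4,1})\bigr)<0.0162.
\]

\noindent$A_6$. The positive numbers $3-x_i$ add up to $2$, so the volume is at most $2^5/(5!\,6!)=1/2700$. The product of the $x_i$ is at least $3^5$, and $R\le2\cdot6\cdot\binom52=120$. The contribution is at most $120\cdot16/(2700\cdot243)<0.003$.

\smallskip
Therefore
\begin{equation}\label{J6}
J_6<0.048.
\end{equation}

\subsection*{Seven or more prime factors}
Suppose that at most one prime is tiny. Then $k=7$, all the primes are small, and both parts of any splitting have three primes. Only the splittings at $p_1$ contribute, and there are at most ten, so $R\le40$. The contribution is at most $40\cdot7\,\sigma(A_6)<0.0047$.

Suppose that at least two primes are tiny. Then $x_1<3/2$, so every splitting at $p_1$ is balanced. Those splittings contribute at most twice the number of odd subsets of a set of $k-1$ elements. There are at most $2^{k-2}$ splittings at each other prime. Hence $R\le k2^{k-1}$.

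If there are two large primes, the small sizes add up to less than $8$. This forces $k=7$ and the class $B_{5,0}$, which contributes at most $448\,\sigma(B_{5,0})<0.0013$.

For the other cases, let $\sigma_j$ be the sum of the bounds in Lemma \ref{l7} for $\sigma(B_{t,m})$ with $t+m=j$. Then $\sigma_6<4.3\cdot10^{-6}$. For $j\ge6$, raising $m$ by one when $t\le4$ multiplies a bound by at most $b/3$. Raising $t$ by one when $t\ge4$ multiplies it by at most $1/40$. So $\sigma_{j+1}\le(b/3+1/40)\sigma_j<\sigma_j/11$. The vectors with at most one large prime therefore contribute at most
\[
\sum_{k\ge7}k2^{k-1}(k+4)\cdot4.3\cdot10^{-6}\cdot11^{7-k}<0.028.
\]
It follows that
\begin{equation}\label{J7}
\sum_{k\ge7}J_k<0.034.
\end{equation}

By \eqref{J3}--\eqref{J7},
\[
J<0.739+0.059+0.101+0.048+0.034=0.981.
\]
Lemma \ref{l5} now gives \eqref{goal}, and Theorem \ref{t1} is proved.

\end{document}
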